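\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
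\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title[Minimal realization of two-dimensional systems]
{The complexity of minimal realization for two-dimensional systems via virtual resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Roesser model, Fornasini--Marchesini model, minimal realization, virtual resolution, invariant subspace, hardness of approximation}

\begin{document}

\begin{abstract}
We determine the complexity of finding the least order of a state-space realization of a transfer matrix in two commuting variables. Over every field, and for both the Roesser and the Fornasini--Marchesini model, the problem is polynomial-time equivalent to deciding the solvability of arbitrary systems of polynomial equations. In characteristic zero the least Roesser order is NP-hard to compute for matrices of bilinear polynomials, and NP-hard to approximate within some fixed factor for polynomial matrices of bidegree $(3,1)$. Our method treats a realization as a virtual resolution of a sheaf, controlled by a module supported at the base points of the transfer matrix.
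\end{abstract}

\maketitle

\section{Introduction}

A \emph{realization of order $n$} of a matrix $H\in k(z,w)^{p\times q}$, regular at the origin, is an expression
\begin{equation}\label{eq:real}
H=D+C(z,w)\bigl(I_n-A(z,w)\bigr)^{-1}B,
\end{equation}
where $B,D$ are constant and the entries of $A,C$ are linear forms in $z,w$. Up to transposing $H$, this is the \emph{Fornasini--Marchesini model} \cite{FM}. It is a \emph{Roesser realization} \cite{Roesser} of type $(n_1,n_2)$ if the first $n_1$ columns of $A$ and $C$ involve only $z$ and the remaining $n_2=n-n_1$ columns involve only $w$. The least order of a Roesser realization, denoted $\ord(H)$, is the least number of delay elements in a two-dimensional filter with transfer matrix $H$. It is also the least size of a linear fractional representation of $H$. The \emph{minimal realization problem} asks for the least order, in either model.

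In one variable Kalman's theory solves this problem by linear algebra, and the answer is the McMillan degree. The same kind of solution exists for noncommuting variables \cite{BGM}. For two commuting variables the problem goes back to Kung, L\'evy, Morf and Kailath \cite{KLMK} in 1977, and the one-variable theory breaks down; see \cite[Section 3]{KVV}. The McMillan degrees in $z$ and in $w$ are lower bounds for $n_1$ and $n_2$. A realization that attains both is called \emph{absolutely minimal}, but there may be none.

Three kinds of results are available: constructions giving upper bounds \cite{KLMK,Eising}, procedures that lower the order of a given realization \cite{Zhao}, and exact criteria for special classes, such as scalar functions of first degree \cite{DNLX}. For higher degrees, \cite{DNLX} applies Gr\"obner bases to the equations for the unknown realization. The lack of a general method is noted as recently as \cite{AJLP}. Hardness is known for a different, one-variable problem in which the matrices must be nonnegative \cite{Liu}. We know of no earlier hardness result for the unconstrained problem in two variables.

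We show that solving general polynomial equations is unavoidable.
\begin{enumerate}
\item Over every field $k$, minimal realization in either model is polynomial-time equivalent to deciding whether a system of polynomial equations has a solution in $k$. For the Roesser model, polynomial matrices of bidegree $(3,1)$ suffice (Theorem~\ref{thm:universal} and Corollary~\ref{cor:complete}).
\item In characteristic zero, computing $\ord(H)$ is NP-hard already for $H=zH_{10}+wH_{01}+zwH_{11}$, the lowest bidegree in which both variables occur (Theorem~\ref{thm:bilinear}).
\item In characteristic zero, there is an $\varepsilon>0$ such that approximating $\ord(H)$ within a factor $1+\varepsilon$ is NP-hard (Theorem~\ref{thm:gap}).
\item In characteristic zero, it is undecidable whether some direct sum $H\oplus\dots\oplus H$ has an absolutely minimal realization (Corollary~\ref{cor:undecidable}).
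\end{enumerate}
In these hardness results the degree of $H$ is bounded and its size grows. We make no claim about scalar transfer functions.

The paper is organized as follows. In section~\ref{s:virtual} we classify absolutely minimal realizations by means of virtual resolutions. In section~\ref{s:complements} we use the classification to encode invariant subspace problems in transfer matrices. Section~\ref{s:exact} treats exact minimization, section~\ref{s:approx} treats approximation, and section~\ref{s:examples} gives examples.

Throughout, $k$ is an arbitrary field unless stated otherwise, $K=k(z,w)$, and degrees and bidegrees of polynomial matrices are upper bounds.

\section{Realizations as virtual resolutions}\label{s:virtual}

In this section we describe all absolutely minimal realizations of a rational matrix. Sheaves entered one-variable systems theory in \cite{MH}. A \emph{virtual resolution} \cite{BES} is a free graded complex which becomes a resolution after sheafification. Short virtual resolutions on $\pp^1\times\pp^1$ are used in \cite{DS} to obtain matrix representations in the presence of base points, and they serve the same purpose here.

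We treat the two models together by setting
\[
\begin{array}{l|ccc}
 & \Sf & \cL & \cA\\ \hline
\text{Roesser} & \pp^1\times\pp^1 & \cO(1,1) & \cO(-1,0)^{n_1}\oplus\cO(0,-1)^{n_2}\\
\text{Fornasini--Marchesini} & \pp^2 & \cO(1) & \cO(-1)^n.
\end{array}
\]
The functions $z,w$ are affine coordinates on $\Sf$. We regard $\cL$ as the subsheaf of $K$ generated by $1,z,w,zw$ in the first case and by $1,z,w$ in the second. The \emph{type} of a realization is $-c_1(\cA)$, which is $(n_1,n_2)$ or $n$. A realization \eqref{eq:real} defines an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\cA\stackrel{\varphi}{\longrightarrow}\cO^{n+p}\longrightarrow\cF\longrightarrow0,
\qquad \varphi=\begin{bmatrix}I-A\\ C\end{bmatrix}.
\end{equation}
Call a sheaf \emph{acyclic} if all its cohomology, including $H^0$, vanishes. Since $\cL^{-1}$ and $\cA\otimes\cL^{-1}$ are acyclic, so is $\cF\otimes\cL^{-1}$. The following converse is an instance of Beilinson's method \cite{Beilinson,BES}.

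\begin{lemma}\label{lem:beilinson}
Let $\cG$ be a torsion-free sheaf of rank $p$ on $\Sf$ which is globally generated outside a finite set. If $\cG\otimes\cL^{-1}$ is acyclic, then there is an exact sequence $0\to\cA\to H^0(\cG)\otimes\cO\to\cG\to0$ with $\cA$ of the form in the table.
\end{lemma}

\begin{proof}
The diagonal of $\Sf\times\Sf$ has a Koszul resolution
\[
0\to\cL^{-1}\boxtimes\cL^{-1}\to
\bigl(\cO(-1,0)\boxtimes\cO(-1,0)\bigr)\oplus\bigl(\cO(0,-1)\boxtimes\cO(0,-1)\bigr)\to\cO
\]
for $\pp^1\times\pp^1$, and $0\to\cO(-2)\boxtimes\cL^{-1}\to\cO(-1)\boxtimes\Omega^1(1)\to\cO$ for $\pp^2$. The diagonal is flat over the second factor, so the resolution stays exact after tensoring with the pullback of $\cG$ from that factor. If the terms have no higher direct images on the first factor, pushing forward gives the required sequence, because $H^0(\cG\otimes\cL^{-1})=0$. We check the necessary vanishing over the algebraic closure of $k$.

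On $\pp^1\times\pp^1$, the restriction of $\cG$ to a general line $\ell$ of either ruling is globally generated, so $H^1(\cG|_\ell(j))=0$ for $j\ge-1$. Starting from $\cG(-1,-1)$, the restriction sequences show that $\cG(a,b)$ has no higher cohomology for $a,b\geq-1$.

On $\pp^2$, generation outside a finite set gives $H^2(\cG(-2))=0$. Thus $\cG$ is $0$-regular and has no higher cohomology. The sequence $0\to\cG(-2)\to\cG(-1)^3\to\cG\otimes\Omega^1(1)\to0$ gives the same vanishing for $\cG\otimes\Omega^1(1)$.
\end{proof}

\begin{definition}
Let $\cE\subseteq K^p$ be the sheaf on $\Sf$ generated by the columns of $[\,I_p\ \ H\,]$, and let $\cV=\cE^{**}\subseteq K^p$. Then $\cV$ is locally free and $\cV/\cE$ has finite length. The points of its support are the \emph{base points} of $H$. The \emph{degree} of $H$ is $\delta(H)=c_1(\cV)$, and a realization of type $\delta(H)$ is \emph{absolutely minimal}.
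\end{definition}

On $\pp^1\times\pp^1$, restriction to the generic lines of the two rulings identifies $\delta(H)$ with the pair of McMillan degrees \cite{MH}, so this agrees with the terminology of the introduction. Two realizations are \emph{similar} if they differ by $(A,B,C,D)\mapsto(SAS^{-1},SB,CS^{-1},D)$ for an automorphism $S$ of $\cA$. Such an $S$ is a constant matrix, block diagonal in the Roesser case.

\begin{theorem}\label{thm:classification}
The type of every realization of $H$ is at least $\delta(H)$ in each entry. The similarity classes of absolutely minimal realizations are in bijection with the sheaves $\cG$ such that $\cE\subseteq\cG\subseteq\cV$ and $\cG\otimes\cL^{-1}$ is acyclic.
\end{theorem}

\begin{proof}
Given a realization, set $\rho=[\,-C(I-A)^{-1}\ \ I_p\,]$. Then
\begin{equation}\label{eq:rho}
\rho\varphi=0,\qquad \rho\begin{bmatrix}0\\ I_p\end{bmatrix}=I_p,\qquad
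\rho\begin{bmatrix}-B\\ D\end{bmatrix}=H.
\end{equation}
So $\rho$ induces a map $\cF\to K^p$ whose kernel $\cT$ is torsion and whose image $\cG$ contains $\cE$. The type of the realization is
\[
c_1(\cF)=c_1(\cT)+c_1(\cG^{**}/\cV)+\delta(H).
\]
The first two summands are classes of effective divisors, which proves the inequality. If equality holds, then $\cG^{**}=\cV$ and $\cT$ has finite length. As $H^0(\cF\otimes\cL^{-1})=0$, we get $\cT=0$. Thus $\cG\cong\cF$ has the stated properties.

Conversely, let $\cG$ have these properties, and take the resolution of Lemma~\ref{lem:beilinson}, with first map $\varphi$. Near the origin $\cE=\cG=\cV=\cO^p$. Hence the columns of $\varphi(0,0)$, followed by the sections given by the columns of $I_p$, form a basis of $H^0(\cG)$. In this basis $\varphi$ has the form \eqref{eq:res}. The map $\cO^{n+p}\to K^p$ satisfies the first two equations of \eqref{eq:rho}, so it equals $\rho$. The columns of $H$ are global sections of $\cG$, and their coordinates define $-B$ and $D$. This is a realization of type $c_1(\cG)=\delta(H)$.

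Similar realizations give the same $\cG$. If two absolutely minimal realizations give the same $\cG$, then both sequences \eqref{eq:res} are the evaluation sequence of $\cG$. They are therefore related by an automorphism $S$ of $\cA$ and an automorphism of $k^{n+p}$ that fixes the last $p$ basis vectors. Evaluating at the origin shows that the latter is $S\oplus I_p$, so the realizations are similar.
\end{proof}

\begin{cor}\label{cor:fraction}
Let $H=F^{-1}G$, where $F$ and $G$ are $p\times p$ and $p\times q$ matrices with entries in $H^0(\cL)$ and $F(0,0)=I$. Suppose that
\[
\cC=\coker\bigl([\,F\ \ G\,]:(\cL^{-1})^{\oplus(p+q)}\to\cO^p\bigr)
\]
has finite length. Then $\delta(H)=p\,c_1(\cL)$, and the similarity classes of absolutely minimal realizations correspond to the subsheaves $\cN\subseteq\cC$ for which $k^p\to H^0(\cC/\cN)$ is bijective.
\end{cor}

\begin{proof}
The sheaf $F\cE$ has finite colength in $\cL^{\oplus p}$, so $F\cV=\cL^{\oplus p}$. The sheaves $\cG$ between $\cE$ and $\cV$ correspond to the subsheaves $\cN$ through the sequences $0\to\cG\otimes\cL^{-1}\to\cO^p\to\cC/\cN\to0$. Now take cohomology.
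\end{proof}

\section{Invariant complements and transfer matrices}\label{s:complements}

Corollary~\ref{cor:fraction} asks for a submodule complementary to a given vector subspace. We now show that every problem of this kind arises from a polynomial matrix of bounded degree.

\begin{definition}
A \emph{datum} $\bV=(V;S_1,\dots,S_r;L)$ consists of a finite-dimensional vector space $V$, operators $S_i$ on $V$, and a subspace $L$. For a subspace $N$ and an operator $S$ put $d_N(S)=\dim (N+SN)/N$. The \emph{defect} of $N$ is
\[
\dim(N\cap L)+\codim(N+L)+\sum_i d_N(S_i),
\]
and $\partial(\bV)$ denotes the least defect of a subspace. A subspace of defect zero is an \emph{invariant complement}.
\end{definition}

Both $d_N(S+S')$ and $d_N(SS')$ are at most $d_N(S)+d_N(S')$. We write $O(s)$ for a quantity bounded in absolute value by a constant times $s$; in particular it vanishes if $s=0$. Constants are absolute unless stated otherwise.

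\subsection{The transfer matrix of a commuting pair}

Let $\bM=(M;X,Y;L)$ be a datum with $XY=YX$ and $X^e=0$. Set $W=M/L$. Let $J:L\to M$ be the inclusion, $\Pi:M\to W$ the projection, and $\sigma$ a linear section of $\Pi$.

For the Roesser model put $U=M\oplus W$ and
\begin{equation}\label{eq:roesser}
F=\begin{bmatrix}I-zX&0\\0&I\end{bmatrix},\qquad
G=\begin{bmatrix}z(wI-Y)&(wI-zXY)J&0&0\\-w\Pi&0&zI&zwI\end{bmatrix}.
\end{equation}
For the Fornasini--Marchesini model put $U=W\oplus M\oplus W$ and
\begin{equation}\label{eq:fm}
F=\begin{bmatrix}I&0&0\\-(wI-zY)\sigma&I-zX&0\\0&-w\Pi&I\end{bmatrix},\qquad
G=\begin{bmatrix}zI&0&0\\0&(wI-zY)J&0\\0&0&zI\end{bmatrix}.
\end{equation}
In either case let $p=\dim U$ and $H_{\bM}=F^{-1}G$. The matrix $F$ is invertible over $k[z,w]$. Thus $H_{\bM}$ is polynomial, of bidegree $(e,1)$ in the first case and of total degree $e+2$ in the second.

\begin{proposition}\label{prop:encode}
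In either model $\delta(H_{\bM})=p\,c_1(\cL)$, and the similarity classes of absolutely minimal realizations of $H_{\bM}$ are in bijection with the invariant complements of $\bM$. In particular, for \eqref{eq:roesser} we have $\ord(H_{\bM})\ge2p$, with equality if and only if $\partial(\bM)=0$.
\end{proposition}

\begin{proof}
We compute the sheaf $\cC$ of Corollary~\ref{cor:fraction}. It vanishes on the affine plane, where $F$ is invertible.

Consider \eqref{eq:roesser}. On the chart with coordinates $x=1/z$ and $w$, divide all columns by $z$. The third block column of $G$ kills $W$. The remaining relations on $M[x,w]$ are $x-X$, $w-Y$ and $(xw-XY)J$, and the last follows from the first two. So on this chart $\cC$ is $M$, with $x,w$ acting by $X,Y$.

On the chart with coordinates $z$ and $y=1/w$, divide all columns by $w$. The columns of $F$ impose $y=0$. The remaining relations on $U[z]$ are $(zm,-\Pi m)$, $(\lambda,0)$ and $(0,zv)$, for $m\in M$, $\lambda\in L$ and $v\in W$. So here $\cC$ is $M'=W[z]/(z^2)$, through $(m,v)\mapsto\Pi m+zv$. Finally, $\cC$ vanishes at $(\infty,\infty)$, because the coefficient of $zw$ in $G$ is surjective. Therefore $\cC=M\oplus M'$, and the map from $U=k^p$ is
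\begin{equation}\label{eq:iota}
\iota(m,v)=(m,\ \Pi m+zv).
\end{equation}

For \eqref{eq:fm}, homogenize with a third variable $x$. On the chart $z=1$, the matrix $G$ kills both copies of $W$. The remaining relations are $x-X$, $(w-Y)\sigma$ and $(w-Y)J$, so again we obtain $M$. Only the point $x=z=0$ is left, and we work in its local ring with $w=1$. Write $a,m,c$ for elements of the three summands of $U$. The relations are
\[
xa=(I-zY)\sigma a,\qquad (I-zY)\lambda=0,\qquad (x-zX)m=\Pi m,\qquad za=zc=xc=0,
\]
where $\Pi m$ lies in the third summand. Multiplying the first two by $z$ shows that $z(I-zY)$ kills $M$, and hence so does $z$. Setting $z=0$, we find the module $M'=W[x]/(x^3)$. Thus $\cC=M\oplus M'$ and $\iota(a,m,c)=(m,\ a+x\Pi m+x^2c)$.

In both cases $M$ and $M'$ have disjoint supports. Hence a subsheaf of $\cC$ is a sum $N\oplus N'$, where $N\subseteq M$ is invariant under $X,Y$ and $N'$ is a submodule of $M'$. The socle of $M'$ lies in $\iota(U)$, so $U\to\cC/(N\oplus N')$ can be injective only if $N'=0$. The map $U\to M'$ is surjective with kernel $L$. It follows that $U\to (M/N)\oplus M'$ is bijective exactly when $L\to M/N$ is bijective. Corollary~\ref{cor:fraction} and Theorem~\ref{thm:classification} finish the proof.
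\end{proof}

\subsection{From arbitrary operators to a commuting pair}

The next two constructions are variants of standard ones from the theory of wild matrix problems; the second goes back to Gelfand and Ponomarev \cite{GP}. We need to know their effect on the defect.

Given $\bV=(V;S_1,\dots,S_r;L)$ with $r\geq1$, put $h=r+1$ and let $E_{ij}$ be the block matrix units on $V^h$. Define $\bV'=(V^h;T_1,T_2;L^h)$ by
\[
T_1=\sum_{i=1}^{r}E_{i,i+1},\qquad T_2=E_{h1}+\sum_{i=1}^rS_iE_{h,i+1}.
\]

\begin{lemma}\label{lem:two}
If $\partial(\bV)=0$, then $\partial(\bV')=0$. Moreover $\partial(\bV)=O(\partial(\bV'))$, with a constant depending only on $r$.
\end{lemma}

\begin{proof}
If $N$ is an invariant complement for $\bV$, then $N^h$ is one for $\bV'$. For the second assertion we use the identities
\begin{gather*}
T_2T_1^{h-1}=E_{hh},\qquad T_1^{h-i}E_{hh}=E_{ih},\qquad T_2E_{i+1,h}=S_iE_{hh},\\
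T_2T_1^{j-1}=E_{hj}+\sum_{i=1}^{h-j}(S_iE_{hh})E_{h,i+j}.
\end{gather*}
By descending induction on $j$, they express every $E_{ij}$ and every $S_iE_{hh}$ as a polynomial in $T_1,T_2$ that depends only on $r$ and the indices. So if $N\subseteq V^h$ has defect $s$, all these operators have $d_N=O(s)$.

Let $N_0\subseteq V$ be the last projection of $N$. Then $N_0^h=\sum_iE_{ih}N$, and the $j$-th projection of $N$ is the last projection of $E_{hj}N$. Hence $N\cap N_0^h$ has codimension $O(s)$ in both $N_0^h$ and $N$. Consequently $\dim(N_0\cap L)$ and $\codim(N_0+L)$ are $O(s)$. Also $d_{N_0}(S_i)\le d_N(S_iE_{hh})=O(s)$.
\end{proof}

Given a datum $\bV=(V;T_1,T_2;L)$, form the graded vector space
\[
M=V\oplus(Vx\oplus Vy)\oplus(Vxy\oplus Vy^2).
\]
Let $X$ and $Y$ act as multiplication by $x$ and $y$, subject to $vx^2=(T_1v)xy+(T_2v)y^2$ and to the vanishing of all terms of degree three. Then $XY=YX$ and $(X,Y)^3=0$. Put $\bV^+=(M;X,Y;L^5)$.

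\begin{lemma}\label{lem:commuting}
If $\partial(\bV)=0$, then $\partial(\bV^+)=0$. Moreover $\partial(\bV)=O(\partial(\bV^+))$.
\end{lemma}

\begin{proof}
If $N$ is an invariant complement for $\bV$, then $N^5$ is one for $\bV^+$. Now let $N\subseteq M$ have defect $s$, and put $\omega=\dim V/L$. Since $(X,Y)^3=0$, the submodule $\widehat N$ generated by $N$ has dimension at most $\dim N+O(s)\le5\omega+O(s)$.

Let $N_0$ be the projection of $N$ to degree zero. Then $\codim(N_0+L)\le s$, so $\dim N_0\ge\omega-s$. The lowest-degree terms of elements of $\widehat N$ include $N_0$, $N_0x\oplus N_0y$, $N_0xy\oplus N_0y^2$, and all $(T_1v)xy+(T_2v)y^2$ with $v\in N_0$. Therefore
\[
5\dim N_0+\max_i d_{N_0}(T_i)\le\dim\widehat N\le5\omega+O(s).
\]
It follows that $d_{N_0}(T_i)=O(s)$ and $\dim N_0=\omega+O(s)$, and then $\dim(N_0\cap L)=O(s)$.
\end{proof}

\section{The complexity of exact minimization}\label{s:exact}

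In this section the inputs have integer coefficients, and realizations and solutions are sought over the fixed field $k$. We write $H^{\oplus t}$ for the block diagonal sum of $t$ copies of $H$.

\subsection{Polynomial equations}

The encoding of equations by invariant subspaces in the next proof is in the spirit of Reineke's theorem on quiver Grassmannians \cite{Reineke}.

\begin{theorem}\label{thm:universal}
Fix one of the two models. From a finite system of integer polynomial equations in noncommuting unknowns, one can construct in polynomial time a matrix $H$ over $\Z[z,w]$ with the following property. For every field $k$ and every $t\ge1$, the matrix $H^{\oplus t}$ has an absolutely minimal realization over $k$ if and only if the system has a solution in $t\times t$ matrices over $k$.

The matrix $H$ has bidegree $(3,1)$ for the Roesser model and total degree $5$ for the Fornasini--Marchesini model. If it has $p$ rows, then $\delta(H^{\oplus t})=tp\,c_1(\cL)$.
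\end{theorem}

\begin{proof}
Introduce new unknowns for partial products. We may then assume that the unknowns are $\xi_1,\dots,\xi_b$ and that each equation reads $f'(1,\xi)=\xi_af(1,\xi)$, for some index $a$ and linear forms $f,f'$ in $b+1$ variables. Linear equations are the case $f=0$.

Let $V=V_0\oplus V_1\oplus\dots\oplus V_b$, where $V_0=k^{b+1}$ has coordinates $u_0,\dots,u_b$ and $V_i=k^2$ for $i\geq1$. Let $L$ be the subspace on which the first coordinate of every summand vanishes. Take the following operators, extended by zero on the other summands:
\begin{enumerate}
\item the identity of $V_i$, for $0\le i\le b$;
\item the map $V_0\to V_i$, $u\mapsto(u_0,u_i)$, for $1\le i\le b$;
\item the map $V_0\to V_a$, $u\mapsto(f(u),f'(u))$, for each equation.
\end{enumerate}
Call this datum $\bV$. The complements of $L\otimes k^t$ in $V\otimes k^t$ that are invariant under (1) are the direct sums of graphs
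\[
\{(u,\xi_1u,\dots,\xi_bu):u\in k^t\}\oplus\bigoplus_{i=1}^b\{(u,\xi_i'u):u\in k^t\},
\]
where $\xi_i,\xi_i'$ are $t\times t$ matrices. Invariance under (2) means that $\xi_i'=\xi_i$. Invariance under (3) then means that the equations hold. So $\bV\otimes k^t$ has an invariant complement exactly when the system has a $t\times t$ solution.

Put $\bM=(\bV')^+$ and $H=H_{\bM}$; here $X^3=0$. The distinguished subspaces are coordinate subspaces, so $H$ is given by block matrix formulas over $\Z$ and is computed in polynomial time. Applied to $\bV\otimes k^t$, the same formulas give $H\otimes I_t$, which is $H^{\oplus t}$ up to permuting rows and columns. Now apply Lemmas~\ref{lem:two} and \ref{lem:commuting} and Proposition~\ref{prop:encode} to $\bV\otimes k^t$.
\end{proof}

\begin{cor}\label{cor:complete}
For every field $k$ and either model, the following problems are polynomial-time equivalent:
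\begin{enumerate}
\item given a matrix $H$ over $\Z[z,w]$, in dense representation, and $n$ in unary, decide whether $H$ has a realization of order at most $n$ over $k$;
\item decide whether a system of integer polynomial equations has a solution in $k$.
\end{enumerate}
In particular, \textup{(1)} is NP-complete over finite fields, $\exists\R$-complete over $\R$, and equivalent to Hilbert's tenth problem for $\Q$ when $k=\Q$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:universal} with $t=1$ reduces (2) to (1). Conversely, padding with zeros lets us ask for order exactly $n$. The matrix
\[
\det(I-A)\,\bigl(H-D-C(I-A)^{-1}B\bigr)
\]
is polynomial of degree at most $n+\deg H$. So \eqref{eq:real} holds as soon as the Taylor expansions of its two sides agree up to this degree. Take as unknowns the coefficients of $A,B,C,D$ and the Taylor coefficients of $Z=(I-A)^{-1}B$ in this range. The truncations of $Z=B+AZ$ and $H=D+CZ$ form a system of polynomial size. For the Roesser model, write the $j$-th columns of $A$ and $C$ as constant columns times $\gamma_jz+(1-\gamma_j)w$, with further unknowns satisfying $\gamma_j^2=\gamma_j$.
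\end{proof}

After clearing a common denominator, the same argument applies to rational $H$.

\begin{cor}\label{cor:undecidable}
Let $k$ have characteristic zero. In either model, no algorithm decides, for a matrix $H$ over $\Z[z,w]$, whether $H^{\oplus t}$ has an absolutely minimal realization for some $t\ge1$.
\end{cor}

\begin{proof}
Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient. Given a presentation with generators $g_i$, take unknowns $g_i,g_i',b_i$. Impose $g_ig_i'=1$, the relations of the group with $g_i'$ in place of $g_i^{-1}$, and $\sum_i(g_i-1)b_i=1$.

A matrix solution gives a nontrivial finitely generated linear quotient of the group. This quotient is residually finite by Malcev's theorem, so the group has a nontrivial finite quotient. Conversely, a nontrivial finite quotient has a nontrivial irreducible rational representation $V$. The invariant subspace $\sum_i(g_i-1)V$ is nonzero, hence equal to $V$, and so suitable $b_i$ exist. Apply Theorem~\ref{thm:universal}.
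\end{proof}

\subsection{Bilinear matrices}\label{ss:matching}

An instance of \emph{three-dimensional matching} consists of three disjoint sets $\Omega_1,\Omega_2,\Omega_3$ of size $\nu$ and a set of triples $t=(t_1,t_2,t_3)\in\Omega_1\times\Omega_2\times\Omega_3$. A \emph{matching} is a set of pairwise disjoint triples, and it is \emph{perfect} if it has $\nu$ members. Deciding whether a perfect matching exists is NP-complete \cite{Karp}. We may assume that every point lies in some triple.

Let $m$ be three times the number of triples, and give $k^m$ the basis $b_{t,j}$, $1\le j\le3$. Define an operator $T$ on $k^m$ and a surjection $\Phi:k^m\to k^{\Omega_1\cup\Omega_2\cup\Omega_3}$ by
\[
Tb_{t,j}=b_{t,j-1}\quad(b_{t,0}=0),\qquad \Phi b_{t,j}=e_{t_j}.
\]

\begin{theorem}\label{thm:bilinear}
Let $k$ have characteristic zero. It is NP-hard to decide whether $\ord(H)=2p$ for an integer matrix $H=zH_{10}+wH_{01}+zwH_{11}$ with $p$ rows. Computing the least Fornasini--Marchesini order is NP-hard for polynomial matrices of total degree $3$.
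\end{theorem}

\begin{proof}
Number the triples by distinct integers $c_t$. Set $X=0$, $Yb_{t,j}=c_tb_{t,j}+Tb_{t,j}$ and $\bM=(k^m;X,Y;\ker\Phi)$. The Jordan blocks of $Y$ have distinct eigenvalues. Hence its invariant subspaces are spanned by a choice of initial segment from each chain $b_{t,1},b_{t,2},b_{t,3}$.

Such a subspace is a complement of $\ker\Phi$ exactly when the chosen vectors cover every point once. Covering $\Omega_3$ requires $\nu$ complete chains, and these already contain $3\nu$ vectors. So invariant complements correspond to perfect matchings. Apply Proposition~\ref{prop:encode} with $e=1$.
\end{proof}

\section{The complexity of approximate minimization}\label{s:approx}

This section concerns the Roesser model. To obtain a gap we need two stability statements. The first says that a nearly minimal realization gives a subspace of small defect. The second provides operators whose almost invariant subspaces are close to coordinate subspaces.

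\subsection{Nearly minimal realizations}

\begin{proposition}\label{prop:robust}
Let $\bM=(M;X,Y;L)$ satisfy $XY=YX$ and $(X,Y)^3=0$. If $H_{\bM}$ has a Roesser realization of order $2p+s$, then $\partial(\bM)=O(s)$.
\end{proposition}

\begin{proof}
We use the notation of \eqref{eq:roesser} and \eqref{eq:iota}. Put $\omega=\dim W$, so that $\cC=M\oplus M'$ has dimension $p+\omega$. Let $\Lambda_0$ be the $k$-span of the columns of $[\,F\ \ G\,]$ inside
\[
\mathcal B=U\oplus zU\oplus wU\oplus zwU.
\]
Looking in turn at the coefficients of $1,zw,w,z$ shows that these columns are independent. Hence $\dim\Lambda_0=3p-\omega$. Since $wI-Y$ is invertible over $k(w)$ and $F$ is invertible over $k(z)$, we also have
\begin{equation}\label{eq:span}
k(w)\Lambda_0=k(w)(U\oplus zU),\qquad k(z)\Lambda_0=k(z)(U\oplus wU).
\end{equation}

\emph{Step 1: the space spanned by the realization.}
Let the realization have type $(n_1,n_2)$. Put $R=F\rho$, with $\rho$ as in \eqref{eq:rho}, and let $\Sigma\subseteq U[[z,w]]$ be the $k$-span of the columns of $R$. Then $\Lambda_0\subseteq\Sigma$ and $\dim\Sigma\le3p+s$. The identity $R\varphi=0$ reads
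\[
R\begin{bmatrix}I\\0\end{bmatrix}=R\begin{bmatrix}A\\-C\end{bmatrix}.
\]
So there are subspaces $\Sigma_1,\Sigma_2\subseteq\Sigma$ with
\begin{equation}\label{eq:decomp}
\Sigma=FU+z\Sigma_1+w\Sigma_2.
\end{equation}

Regard $R$ as a linear map over $k((w))$ with values in $U((w))[[z]]$. The last $n_2$ columns of $\varphi$ do not involve $z$, and they are independent elements of its kernel. So its image has dimension at most $n_1+p$. By \eqref{eq:span}, the image contains the $2p$-dimensional space spanned by $U\oplus zU$. Therefore the coefficient of $z^2$ in $R$, a matrix over $k[[w]]$, has rank at most $n_1-p$. Its columns generate a free $k[[w]]$-module of at most that rank. Reducing modulo $w^2$, we see that the $k$-linear map on $\Sigma$ which extracts the coefficients of $z^2$ and $z^2w$ has rank at most $2(n_1-p)$. Likewise, the map which extracts the coefficients of $w^2$ and $zw^2$ has rank at most $2(n_2-p)$.

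\emph{Step 2: truncation.}
Let $\tau:U[[z,w]]\to\mathcal B$ discard all terms divisible by $z^2$ or $w^2$. Put $\Lambda=\tau\Sigma\supseteq\Lambda_0$ and
\[
\Lambda_1=\{f\in U\oplus wU: f,zf\in\Lambda\},\qquad
\Lambda_2=\{f\in U\oplus zU: f,wf\in\Lambda\}.
\]
By Step 1, the elements $f\in\Sigma_1$ whose coefficients of $z$ and $zw$ vanish form a subspace of codimension at most $2(n_1-p)$. For these elements $\tau(zf)=z\tau f$, so $\tau f\in\Lambda_1$. The same applies to $\Sigma_2$, and \eqref{eq:decomp} gives
\[
\dim(z\Lambda_1+w\Lambda_2)\ge\dim\Lambda-p-2s.
\]
The map $k(w)\otimes\Lambda\to k(w)\Lambda$ has rank $2p$ by \eqref{eq:span}. Its kernel contains the elements $w\otimes f-1\otimes wf$, for $f$ in a basis of $\Lambda_2$, and these are independent over $k(w)$. Hence $\dim\Lambda_2\le\dim\Lambda-2p$, and similarly $\dim\Lambda_1\le\dim\Lambda-2p$. Combining these inequalities with $\dim\Lambda\le3p+s$, we obtain
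\begin{equation}\label{eq:dims}
\dim\Lambda_i\ge p-2s\quad(i=1,2),\qquad \dim(z\Lambda_1\cap w\Lambda_2)\le3s.
\end{equation}

\emph{Step 3: an almost invariant subspace of $\cC$.}
Let $\zeta$ be multiplication by $z$ on $M'=W[z]/(z^2)$. On $\cC$ consider the commuting operators
\[
P_0=X\oplus I,\qquad P_1=I\oplus\zeta,\qquad Q_0=I\oplus0,\qquad Q_1=Y\oplus I,
\]
and define $\pi:\mathcal B\to\cC$ by $\pi(z^iw^ju)=P_iQ_j\iota(u)$. This is the evaluation map in the two charts used for Proposition~\ref{prop:encode}, so it kills $\Lambda_0$. It is surjective already on $zU\oplus wU$. Counting dimensions gives $\ker\pi=\Lambda_0$. Thus $N=\pi(\Lambda)$ has dimension at most $\omega+s$, and $\Lambda=\pi^{-1}(N)$.

Define $\alpha:U\oplus wU\to\cC$ and $\beta:U\oplus zU\to\cC$ as follows, where $u_i=(m_i,v_i)$:
\begin{align*}
\alpha(u_0+wu_1)&=Q_0\iota u_0+Q_1\iota u_1=(m_0+Ym_1,\ \Pi m_1+zv_1),\\
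\beta(u_0+zu_1)&=P_0\iota u_0+P_1\iota u_1=(Xm_0+m_1,\ \Pi m_0+z(v_0+\Pi m_1)).
\end{align*}
Both maps are surjective, so their kernels have dimension $p-\omega$. By \eqref{eq:dims}, the spaces $\alpha(\Lambda_1)$ and $\beta(\Lambda_2)$ have dimension at least $\omega-2s$. Since $\pi(z^if)=P_i\alpha(f)$ on $\Lambda_1$ and $\pi(w^jf)=Q_j\beta(f)$ on $\Lambda_2$, we have
\[
P_i\alpha(\Lambda_1)\subseteq N,\qquad Q_j\beta(\Lambda_2)\subseteq N\qquad(i,j=0,1).
\]
The sums $P_0+P_1$ and $Q_0+Q_1$ are invertible. Hence each of the operators
\begin{align*}
\Theta&=P_1(P_0+P_1)^{-1}=(I+X)^{-1}\oplus\zeta,\\
\Theta'&=Q_0(Q_0+Q_1)^{-1}=(I+Y)^{-1}\oplus0
\end{align*}
maps a subspace of codimension at most $3s$ in $N$ into $N$.

We have $(I-\Theta')^3=0\oplus I$. So the unital algebra generated by $\Theta,\Theta'$ is $k[X,Y]\times k[\zeta]$. It has dimension at most $8$, and is therefore spanned by words of length at most $7$. Consequently $N$ has codimension $O(s)$ in the module $\widehat N$ that it generates over this algebra. This module splits as $\widehat N=N_1\oplus N_2$, where $N_1\subseteq M$ is invariant under $X,Y$ and $N_2\subseteq M'$ is invariant under $\zeta$. Moreover $\dim\widehat N\ge\dim N\geq\omega-2s$.

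\emph{Step 4: the subspace $N_1$ is almost a complement.}
If $\iota(u)\in\widehat N$, then all four vectors $\pi(z^iw^ju)$ lie in $\widehat N$. For $u$ in a subspace of codimension $O(s)$ of $\iota^{-1}(\widehat N)$, they all lie in $N$. For such $u$ we have $u,zu,wu,zwu\in\Lambda$, and so $zwu\in z\Lambda_1\cap w\Lambda_2$. By \eqref{eq:dims},
\[
\dim(\widehat N\cap\iota U)=O(s).
\]
The space $\iota U$ contains $L\oplus0$ and $0\oplus\ker\zeta$. Therefore $\dim(N_1\cap L)=O(s)$ and, since $\zeta^2=0$, also $\dim N_2\le2\dim(N_2\cap\ker\zeta)=O(s)$. It follows that $\dim N_1\ge\omega-O(s)$, so $\codim(N_1+L)=O(s)$. Thus $N_1$ has defect $O(s)$.
\end{proof}

\subsection{Rigidity of coordinate subspaces}

Let $m\ge1$, and let $\ell$ be a prime with $d=\ell^2+\ell+1\ge2m$. The six elementary matrices that generate $\mathrm{SL}_3(\Z)$ act on the $d$ points of $\pp^2(\mathbb F_\ell)$ by permutation matrices $g_1,\dots,g_6$. The action of the group is doubly transitive.

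Choose $m$ rows of the Sylvester--Hadamard matrix whose size is the largest power of two not exceeding $d$, and pad them with ones to length $d$. We obtain diagonal $\pm1$ matrices $h_1,\dots,h_m$, any two of which differ in at least $d/4$ positions. On $\CC^m\otimes\CC^d$, viewed as a sum of $m$ blocks of dimension $d$, define unitary operators
\[
\Gamma_j=I\otimes g_j\quad(1\le j\le6),\qquad \Gamma_7=h_1\oplus\dots\oplus h_m.
\]
For $\cI\subseteq\{1,\dots,m\}$, let $V_\cI$ be the sum of the blocks indexed by $\cI$.

We use Kazhdan's property (T) for $\mathrm{SL}_3(\Z)$ in the following form \cite{BHV}: there is a constant $\kappa$ such that, in every unitary representation, the distance from a vector $v$ to the invariant vectors is at most $\kappa\max_g\|gv-v\|$, where $g$ runs over the six generators. Applying property (T) to orthogonal projections is the method of Lubotzky and Zelmanov \cite{LZ}. It gives closeness in norm, whereas we need a large intersection. We pass from one to the other through the polytope of a torus orbit in a Grassmannian, an object studied in \cite{GGMS}.

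\begin{proposition}\label{prop:rigid}
Let $N\subseteq\CC^m\otimes\CC^d$ satisfy $d_N(\Gamma_j)\le s$ for $1\le j\le7$. Then there is a set $\cI$ such that $N\cap V_\cI$ has codimension $O(s+m)$ in both $N$ and $V_\cI$.
\end{proposition}

\begin{proof}
Matrices carry the Hilbert--Schmidt norm. Let $P$ be the orthogonal projection onto $N$, and let $x_i(N)\in[0,1]$ be the trace of its $i$-th diagonal block divided by $d$. We first show that
\begin{equation}\label{eq:nearint}
\sum_ix_i(N)\bigl(1-x_i(N)\bigr)\le\eta,\qquad\text{where }\eta=O\bigl((s+m)/d\bigr)
\end{equation}
depends only on $s,m,d$.

The matrix $\Gamma_jP\Gamma_j^{-1}-P$ is a difference of two orthogonal projections of rank at most $s$, so its squared norm is at most $2s$. Let $\overline P$ be the average of the conjugates of $P$ under the finite group generated by $\Gamma_1,\dots,\Gamma_6$. Property (T) gives $\|P-\overline P\|^2=O(s)$. By double transitivity,
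\[
\overline P=\Psi\otimes(I-E)+\Psi'\otimes E,
\]
where $E$ is the projection onto the constant vectors and $0\le\Psi,\Psi'\le I$. Since $\|\Psi-\Psi'\|^2\le m$, we get $\|P-\Psi\otimes I\|^2=O(s+m)$. It follows that
\[
d\sum_{i\ne j}|\Psi_{ij}|^2\le\sum_{i,j}|\Psi_{ij}|^2\|h_i-h_j\|^2
=\bigl\|[\Gamma_7,\Psi\otimes I]\bigr\|^2=O(s+m).
\]
So $P$ has squared distance $O(s+m)$ from the matrices $\bigoplus_ic_iI$. The nearest such matrix has $c_i=x_i(N)$, and its squared distance from $P$ is $\tr P-d\sum_ix_i(N)^2$. This proves \eqref{eq:nearint}.

For $\theta\in\R^m$, let $N_\theta$ be obtained from $N$ by scaling the $i$-th block by $e^{\theta_i/2d}$. This scaling commutes with every $\Gamma_j$, so \eqref{eq:nearint} holds for each $N_\theta$. Let $Z$ be a matrix whose columns form a basis of $N$. Call a set $\mathfrak b$ of rows a \emph{base} if it gives a nonzero maximal minor $Z_{\mathfrak b}$. Let $x_{\mathfrak b}\in[0,1]^m$ record the number of rows of $\mathfrak b$ in each block, divided by $d$. The Cauchy--Binet formula gives
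\[
x(N_\theta)=\frac{\sum_{\mathfrak b}|Z_{\mathfrak b}|^2e^{\langle\theta,x_{\mathfrak b}\rangle}x_{\mathfrak b}}
{\sum_{\mathfrak b}|Z_{\mathfrak b}|^2e^{\langle\theta,x_{\mathfrak b}\rangle}}.
\]
Let $\mathcal P$ be the convex hull of the points $x_{\mathfrak b}$. For $y\in\mathcal P$, the smooth function
\[
\theta\longmapsto\log\sum_{\mathfrak b}|Z_{\mathfrak b}|^2e^{\langle\theta,x_{\mathfrak b}-y\rangle}
\]
is bounded below, since at least one exponent is nonnegative. So its gradient $x(N_\theta)-y$ takes arbitrarily small values. Hence $\sum_iy_i(1-y_i)\le\eta$ for every $y\in\mathcal P$.

If $x,y\in\mathcal P$ have midpoint $c$, then $|x_i-y_i|\le2\min(c_i,1-c_i)\le4c_i(1-c_i)$. Thus $\mathcal P$ has $\ell^1$-diameter at most $4\eta$. Round one point of $\mathcal P$ to a nearest $0/1$ vector, the indicator of a set $\cI$. This moves the point by at most $2\eta$. So every $x_{\mathfrak b}$ is within $6\eta$ of this indicator. In particular $\bigl|\dim N-d|\cI|\bigr|\le6d\eta$, and every base has at most $6d\eta$ rows outside the blocks of $\cI$.

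Independent rows extend to a base, so the rows of $Z$ outside these blocks have rank at most $6d\eta$. This rank is the codimension of $N\cap V_\cI$ in $N$. The codimension in $V_\cI$ is then at most $12d\eta$.
\end{proof}

\subsection{The gap}

We use Petrank's theorem \cite{Petrank}: there are constants $b$ and $\varepsilon_0>0$ such that, for instances of three-dimensional matching in which each point lies in at most $b$ triples, it is NP-hard to distinguish those having a perfect matching from those in which every matching has at most $(1-\varepsilon_0)\nu$ members.

\begin{theorem}\label{thm:gap}
There is an $\varepsilon>0$ such that, for matrices $H$ over $\Z[z,w]$ of bidegree $(3,1)$ with $p$ rows, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $H$ has a Roesser realization of order $2p$ over $\Q$;
\item every Roesser realization of $H$, over any field of characteristic zero, has order greater than $(1+\varepsilon)2p$.
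\end{enumerate}
In particular, in characteristic zero $\ord(H)$ has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Take an instance from Petrank's theorem, with $m$, $T$ and $\Phi$ as in section~\ref{ss:matching}. Then $m\le3b\nu$. Choose a prime $\ell$ of polynomial size such that $d=\ell^2+\ell+1$ exceeds both $2m$ and a constant to be fixed below. Define
\[
\bV=\bigl(\Q^m\otimes\Q^d;\ \Gamma_1,\dots,\Gamma_7,\ T\otimes I;\ \ker\Phi\otimes\Q^d\bigr),
\]
and put $\bM=(\bV')^+$ and $H=H_{\bM}$. The space $\ker\Phi$ has a basis of differences of basis vectors, so $H$ has integer coefficients. It is computed in polynomial time, has bidegree $(3,1)$, and has
\[
p=45(m+3\nu)d\le135(b+1)\nu d
\]
rows.

Suppose there is a perfect matching, and let $\cI$ index the vectors $b_{t,j}$ with $t$ in the matching. The sum of the corresponding blocks is an invariant complement for $\bV$. By Lemmas~\ref{lem:two} and \ref{lem:commuting} and Proposition~\ref{prop:encode}, case (1) holds.

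Now suppose $H$ has a realization of order $2p+s$ in characteristic zero. Its coefficients generate a field that embeds in $\CC$, so we may work over $\CC$. Proposition~\ref{prop:robust}, Lemma~\ref{lem:commuting}, and Lemma~\ref{lem:two} with $r=8$ give a subspace of defect $O(s)$ for $\bV$. By Proposition~\ref{prop:rigid}, some $V_\cI$ has defect $O(s+m)$. This defect is $d$ times the defect $e$ of the coordinate subspace indexed by $\cI$ in the datum $(\CC^m;T;\ker\Phi)$. Thus $e=O((s+m)/d)$.

Identify $\cI$ with a set of vectors $b_{t,j}$, and say that $b_{t,j}$ covers the point $t_j$. Choose one representative in $\cI$ for each covered point. The three terms of the defect show that
\begin{itemize}
\item at most $e$ members of $\cI$ are not representatives;
\item at most $e$ points are not covered;
\item at most $e$ members $b_{t,j}$ of $\cI$ have $j>1$ and $b_{t,j-1}\notin\cI$.
\end{itemize}
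There are at least $\nu-e$ triples $t$ for which $b_{t,3}$ is a representative. Discard those whose chain is not contained in $\cI$, and then those whose chain has a member that is not a representative. At least $\nu-3e$ triples remain, and they are pairwise disjoint.

If every matching has at most $(1-\varepsilon_0)\nu$ members, then $e\ge\varepsilon_0\nu/3$. Hence $s+m\ge c\nu d$ for an absolute constant $c>0$. Requiring $d\ge6b/c$ gives
\[
s\ge \frac{c\nu d}{2}\ge\frac{cp}{270(b+1)}.
\]
So case (2) holds for any positive $\varepsilon<c/(540(b+1))$.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[A Jordan block costs one delay]
Let $M=k^2$, $L=ke_1$, $X=0$ and $Y=\left[\begin{smallmatrix}0&c\\0&0\end{smallmatrix}\right]$. Then \eqref{eq:roesser} gives
\[
H=\begin{bmatrix}zw&-cz&w&0&0\\0&zw&0&0&0\\0&-w&0&z&zw\end{bmatrix},\qquad\delta(H)=(3,3).
\]
The output $y=Hu$ is computed by
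\[
v=wu_2,\qquad y_1=w(zu_1+u_3)-c\,zu_2,\qquad y_2=zv,\qquad y_3=-v+z(u_4+wu_5).
\]
This uses seven delays, or six if $c=0$. If $c\ne0$, the only invariant line of $Y$ is $L$, so there is no invariant complement. By Proposition~\ref{prop:encode}, $\ord(H)=7$ for $c\ne0$ and $\ord(H)=6$ for $c=0$, over every field.
\end{example}

\begin{example}[Dependence on the field]
Apply Theorem~\ref{thm:universal} to a single equation $f(\xi)=0$ with $f\in\Z[\xi]$. The resulting integer matrix of bidegree $(3,1)$ has order $2p$ over exactly those fields in which $f$ has a root. For $f=\xi^5-\xi-1$, no minimal real realization has all its coefficients expressible by radicals.
\end{example}

\begin{example}[Failure of additivity]
The equations $\xi^2=\eta^2=0$ and $\xi\eta+\eta\xi=1$ have no scalar solution, but the $2\times2$ matrix units $E_{12},E_{21}$ solve them. For the matrix $H$ given by Theorem~\ref{thm:universal} we therefore have, over every field,
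\[
\ord(H\oplus H)=4p<2\ord(H).
\]
Two independent copies of this filter need fewer delays when they are built together than when they are built separately.
\end{example}

\end{document}
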